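\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, enumitem}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nd}{N_{\al,\be}(d)}
\newcommand{\nab}{\nu_{\al,\be}}
\newcommand{\thp}{\theta_p(\la)}
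\newcommand{\ip}[2]{\langle #1, #2\rangle}

\title{Spherical two-distance sets\\ beyond the forbidden subgraph threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $-1\le\be<0\le\al<1$, let $\Nd$ be the largest size of a set of unit vectors in $\R^d$ in which any two have inner product $\al$ or $\be$. Put $\la=(1-\al)/(\al-\be)$ and $p=\lfloor-\al/\be\rfloor+1$. Jiang, Tidor, Yao, Zhang and Zhao conjectured a formula for $\lim \Nd/d$ in terms of $\la$ and $p$, and proved it for $p\le2$. Jiang and Polyanskii proved it for $\la<\la^*\approx2.01980$, which is exactly the range where signed graphs with largest eigenvalue at most $\la$ have a finite forbidden subgraph characterization.

We show that the conjecture is false for every $p\ge3$, and that it can be off by an arbitrarily large factor. We also prove it for infinitely many new values of $\la$ when $p$ is large. More precisely, for every large integer $\la$, the conjecture fails when $3\le p\le c\la^{3/2}$ and holds when $p\ge C\la^{13}$, where $c$ and $C$ are absolute constants.
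\end{abstract}

\section{Introduction}\label{sec:intro}

Extremal questions about point sets with few distances often turn into questions about eigenvalue multiplicities of graphs. This paper concerns spherical two-distance sets with prescribed angles. Fix $-1\le\be<0\le\al<1$, and write $\Nd$ for the largest size of a set of unit vectors in $\R^d$ in which any two have inner product $\al$ or $\be$. Throughout, $\al$ and $\be$ are tied to the parameters
\[
  \la=\frac{1-\al}{\al-\be}\qquad\text{and}\qquad p=\left\lfloor-\frac{\al}{\be}\right\rfloor+1 .
\]

\begin{remark}
All pairs with $\la>0$ and $p\ge2$ occur: take $\be=-1/(p\la+p-1)$ and $\al=-(p-1)\be$. The subgraphs in this paper are always induced.
\end{remark}

Bukh~\cite{B16} proved that $\Nd$ grows linearly in $d$, and Balla, Dr\"axler, Keevash and Sudakov~\cite{BDKS18} improved the constant. Jiang, Tidor, Yao, Zhang and Zhao found the exact growth rate for equiangular lines~\cite{JTYZZ21}, and then proposed a general formula~\cite{JTYZZ23} in the language of signed graphs.

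\begin{definition}
A \emph{valid $p$-coloring} of a signed graph $G^\pm$ gives each vertex one of $p$ colors so that positive edges join equal colors and negative edges join distinct colors. Let $k_p(\la)$ be the infimum of $|G^\pm|/\mult(\la,G^\pm)$ over all signed graphs that have a valid $p$-coloring and whose signed adjacency matrix has largest eigenvalue $\la$. Set
\[
  \thp=\frac{k_p(\la)}{k_p(\la)-1},
\]
with $\thp=1$ if there is no such signed graph.
\end{definition}

\begin{conjecture}[Conjecture~1.11 of Jiang et al.~\cite{JTYZZ23}]\label{conj}
$\Nd=\thp\,d+o(d)$ as $d\to\infty$.
\end{conjecture}

The lower bound $\Nd\ge\thp d-o(d)$ always holds~\cite[Proposition~2.2]{JTYZZ23}. The same paper proves the upper bound for $p\le2$, and for certain values of $\la$ that include $1$, $\sqrt2$ and $\sqrt3$. The widest known range of $\la$ comes from forbidden subgraphs.

\begin{theorem}[Jiang and Polyanskii~\cite{JP25}]\label{thm:jp}
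Let $\la^*=\rho^{1/2}+\rho^{-1/2}\approx2.01980$, where $\rho$ is the real root of $x^3=x+1$. The signed graphs with largest eigenvalue at most $\la$ can be defined by finitely many forbidden subgraphs precisely when $\la<\la^*$. In this range Conjecture~\ref{conj} holds for every $p$.
\end{theorem}

Jiang and Polyanskii suggested that one might pass $\la^*$ by forbidding subgraphs among $p$-colorable signed graphs only. Jiang and Wang~\cite{JW25} showed that for $p\ge3$ this gives no new finite characterizations. Our main theorem says that past $\la^*$ the conjecture is true for some parameters and false for others. Write
\[
  \nab=\liminf_{d\to\infty}\frac{\Nd}{d}.
\]

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold whenever $\la\ge2$ is an integer.
\begin{enumerate}[label=(\alph*)]
\item If $\la\ge C$ and $3\le p\le c\la^{3/2}$, then $\nab>\thp$, so Conjecture~\ref{conj} fails.
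\item If $p\ge C\la^{13}$, then Conjecture~\ref{conj} holds.
\end{enumerate}
\end{theorem}

Together with the case $p\le2$ from~\cite{JTYZZ23}, part~(a) settles for which $p$ the conjecture is true.

\begin{corollary}
Conjecture~\ref{conj} holds for all $\al,\be$ with a given value of $p$ if and only if $p\le2$. \qed
\end{corollary}

Part~(a) comes from comparing two estimates. The first one concerns the conjectured limit, and it is a relative of Hoffman's bound on the chromatic number~\cite{H70}.

\begin{proposition}\label{prop:hoffman}
For $\la>0$ and $p\ge2$ we have $\thp\le1+(p-1)/\la$. If $\la$ is an integer, then also $\thp\ge p/\la$.
\end{proposition}

The second one shows that two-distance sets can be much larger than this.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ such that the following hold whenever $\la$ is a sufficiently large integer.
\begin{enumerate}[label=(\alph*)]
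\item If $p\ge5$ and $4$ divides $\la$, then $\nab\ge15/14$.
\item If $p\ge3$, then $\nab\ge1+c_0/\log\la$.
\item If $p\ge\la^{3/4}$, then $\nab\ge c_0p^{1/3}$. If $p=\la$ is a power of $2$, then $\nab\ge\sqrt p/21$.
\end{enumerate}
\end{theorem}

For $p=\la$ the conjecture predicts a limit below $2$, so by~(c) it is off by an unbounded factor. A small counterexample is $(\al,\be)=(1/56,-1/224)$, where $\la=44$ and $p=5$. There we show that $\nab\ge95/87$, whereas $\thp\le12/11<95/87$.

The reason for the failure is as follows. The definition of $k_p(\la)$ allows no eigenvalue above $\la$. A two-distance set, however, tolerates $p-1$ such eigenvalues, provided that their eigenvectors are constant on the color classes. These can be the trivial eigenvalues of an expander. Allowing them raises the possible average degree from order $\la$ to order $\la^2$. For $p\le2$ this does not help, by the sublinear multiplicity bound of~\cite{JTYZZ21}. For $p\ge3$ we use the extra edges to make $\la$ an eigenvalue of high multiplicity.

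Section~\ref{sec:matrices} restates the problem for matrices and proves Proposition~\ref{prop:hoffman}. Section~\ref{sec:constructions} proves Theorems~\ref{thm:lower} and~\ref{thm:main}(a), and Section~\ref{sec:forb} proves Theorem~\ref{thm:main}(b). Section~\ref{sec:remarks} lists what remains open.

\section{Colored matrices}\label{sec:matrices}

We write $J$ for an all-ones matrix, $\one$ for an all-ones vector, and $M\succeq0$ when $M$ is positive semidefinite.

\begin{definition}
Let $M$ be a real symmetric matrix whose index set is divided into $p$ color classes, possibly empty. A row is \emph{valid} if its diagonal entry is $\la$, its entries in columns of other colors lie in $\{0,1\}$, and its remaining entries lie in $\{0,-1\}$. If all rows are valid, then $M$ is a \emph{$(\la,p)$-matrix}. The order of $M$ is denoted by $|M|$.
\end{definition}

The $(\la,p)$-matrices are exactly the matrices $\la I-A_{G^\pm}$, where $G^\pm$ carries a valid $p$-coloring. Hence
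\begin{equation}\label{eq:theta}
  \thp=\sup\left\{\frac{|M|}{\rank M}\colon M\succeq0\text{ is a }(\la,p)\text{-matrix}\right\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:hoffman}]
Let $M\succeq0$ be a $(\la,p)$-matrix of order $n$ with color classes of sizes $n_1,\dots,n_p$. Let $e_i$ count the unordered pairs with nonzero entry inside class $i$, let $e_{ij}$ count those between classes $i$ and $j$, and let $e$ be the total. Evaluating $M$ on the vector that is $1$ on class $i$, $-1$ on class $j$ and $0$ elsewhere gives
\[
  2(e_i+e_j+e_{ij})\le\la(n_i+n_j).
\]
Summing over $i<j$ yields $2e\le(p-1)\la n$. Therefore
\[
  \rank M\ge\frac{(\tr M)^2}{\tr M^2}=\frac{\la^2n^2}{\la^2n+2e}\ge\frac{\la n}{\la+p-1},
\]
and the upper bound follows from~\eqref{eq:theta}.

For an integer $\la$, let $B$ be the incidence matrix of the $\la p^{\la-1}$ axis-parallel lines of $(\Z/p\Z)^\la$ against its $p^\la$ points. Color each point by the sum of its coordinates. Then $B^\intercal B\succeq0$ is a $(\la,p)$-matrix of rank at most $\la p^{\la-1}$.
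\end{proof}

We now weaken the condition $M\succeq0$. Given a coloring with classes of equal size, let $P$ be the orthogonal projection onto the space of vectors that are constant on each class and have sum zero.

\begin{definition}
A triple $(\la,q,\sigma)$ is \emph{realizable} if there is a positive integer $C$ such that, for every large multiple $N$ of $C$, some symmetric matrix $M$ with $q$ color classes of size $N$ satisfies:
\begin{enumerate}[label=(R\arabic*)]
\item each row has at most $C$ nonzero entries, and all but $o(N)$ rows are valid;
\item $M+CP\succeq0$;
\item $\rank M\le\sigma qN$.
\end{enumerate}
\end{definition}

The next lemma uses the same Gram matrix as \cite[Proposition~2.2]{JTYZZ23}.

\begin{lemma}\label{lem:code}
If $(\la,q,\sigma)$ is realizable for some $q\le p$, then $\nab\ge1/\sigma$.
\end{lemma}

\begin{proof}
Put $\mu=\al/(\al-\be)$, so that $1-\mu=1/(1-\al/\be)\le1/p\le1/q$. Let $E$ be the $0/1$ matrix that records which pairs of indices have the same color. Then $NP=E-J/q$. For $N\ge C$, condition (R2) gives
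\[
  G:=M+E-(1-\mu)J=(M+NP)+\bigl(1/q-(1-\mu)\bigr)J\succeq0 .
\]
Also $\rank G\le\sigma qN+q$. On the valid rows, $G$ has diagonal entries $\la+\mu$ and all other entries in $\{\mu,\mu-1\}$. After multiplication by $\al-\be$, these values become $1$, $\al$ and $\be$. So the valid rows index $qN-o(N)$ unit vectors with the required inner products, in dimension at most $\sigma qN+q$. Given $d$, take the largest multiple $N$ of $C$ with $\sigma qN+q\le d$.
\end{proof}

\begin{lemma}\label{lem:sum}
The triple $(1,q,1/q)$ is realizable. If $(\la_1,q,\sigma_1)$ and $(\la_2,q,\sigma_2)$ are realizable, then so is $(\la_1+\la_2,q,\sigma_1+\sigma_2)$.
\end{lemma}

\begin{proof}
For the first statement take $J_q\otimes I_N$. For the second, take witnesses $M_1,M_2$ on the same colored index set, with constants $C_1,C_2$. Relabel $M_2$ by a uniformly random color-preserving permutation, which leaves $P$ unchanged. The expected number of off-diagonal positions where both matrices are nonzero is at most $qNC_1\cdot C_2/(N-1)=O(1)$. For a relabeling with $O(1)$ such positions, $M_1+M_2$ is a witness with constant $2C_1C_2$.
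\end{proof}

\section{Large two-distance sets from expanders}\label{sec:constructions}

We first deduce the negative half of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) assuming Theorem~\ref{thm:lower}]
Let $\la$ be large and put $c=(c_0/2)^{3/2}$. If $3\le p\le\la^{3/4}$, then Proposition~\ref{prop:hoffman} and Theorem~\ref{thm:lower}(b) give
\[
  \thp\le1+\la^{-1/4}<1+c_0/\log\la\le\nab.
\]
If $\la^{3/4}\le p\le c\la^{3/2}$, then $p/\la\le c^{2/3}p^{1/3}$, and Theorem~\ref{thm:lower}(c) gives
\[
  \thp\le1+c_0p^{1/3}/2<c_0p^{1/3}\le\nab. \qedhere
\]
\end{proof}

Our witnesses are built from random permutations. Let $\Gamma$ be a finitely generated free group. For $x=\sum_w x_ww\in\R[\Gamma]$, put $x^*=\sum_w x_ww^{-1}$ and $|x|=\sum_w|x_w|w$, and let $\tau(x)$ be the coefficient of the identity. For a matrix $X$ over $\R[\Gamma]$, the adjoint $X^*$ is the transpose with $*$ applied to each entry. In this section $|X|$ is taken entrywise. The norm $\|X\|$ is the operator norm when $\Gamma$ acts on $\ell^2(\Gamma)$ by left multiplication.

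Send the generators of $\Gamma$ to independent uniformly random $n\times n$ permutation matrices, and let $\pi(X)$ be the resulting block matrix. Call a vector \emph{flat} if it is constant on each block of $n$ coordinates. On flat vectors, $\pi(X)$ acts as the matrix of coefficient sums of $X$. It also respects the orthogonal complements of the flat vectors, and we write $\pi_0(X)$ for its restriction to the complement.

\begin{theorem}[Nica~\cite{N93}; Theorems~2 and~3 of Bordenave and Collins~\cite{BC19}]\label{thm:bc}
The following limits hold in probability as $n\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item For fixed $w\in\Gamma\setminus\{1\}$, the proportion of points fixed by $\pi(w)$ tends to $0$.
\item $\|\pi_0(X)\|\to\|X\|$ if $X$ is a fixed element of $\R[\Gamma]$, or a fixed matrix whose entries are linear combinations of generators and their inverses.
\end{enumerate}
\end{theorem}

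Each construction applies this theorem finitely many times. For each large $n$ we fix an outcome for which all the errors involved are $o(1)$. We also use two standard facts about trees. The adjacency operator of a forest of maximum degree at most $\Delta$ has norm at most $2\sqrt\Delta$. The $(r,t)$-biregular tree has norm $\sqrt{r-1}+\sqrt{t-1}$ for $r,t\ge2$, and so
\begin{equation}\label{eq:bireg}
  \|\pi_0(X)\|=\sqrt{r-1}+\sqrt{t-1}+o(1)\quad\text{if $X$ is a $t\times r$ matrix of distinct generators.}
\end{equation}

\begin{definition}
A \emph{$(\la,q)$-pattern} is a matrix $M=M^*$ over $\Z[\Gamma]$ with $q$ color classes of equal size that has the following properties. Its diagonal entries equal $\la$, its entries between distinct colors have all coefficients in $\{0,1\}$, and its remaining entries have all coefficients in $\{0,-1\}$.
\end{definition}

If $M$ is a pattern, then $\pi(M)$ satisfies (R1). Indeed, a row can be invalid only if two distinct group elements in one entry of $M$ agree at the corresponding point. By Theorem~\ref{thm:bc}(a), this happens for $o(n)$ rows. So only (R2) and (R3) need checking below.

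\subsection{Proof of Theorem~\ref{thm:lower} for $p\ge5$}

The first construction is the tensor product of a complete graph with the line graph of an expanding hypergraph.

\begin{lemma}\label{lem:tensor}
Let $q\ge2$ and $r>t\ge2$ be integers with $(\sqrt{r-1}+\sqrt{t-1})^2<qt$. Then the triple $\bigl((q-1)t,\;q,\;1-\frac{r-t}{qr}\bigr)$ is realizable.
\end{lemma}

\begin{proof}
Let $X$ be a $t\times r$ matrix of distinct generators. The diagonal entries of $X^*X$ equal $t$, and each other entry is a sum of $t$ distinct group elements. Hence
\[
  M=(q-1)tI+(J_q-I_q)\otimes(X^*X-tI_r),
\]
colored by the first tensor factor, is a $((q-1)t,q)$-pattern. The matrix $G=\pi(X^*X)\succeq0$ has order $N=rn$ and rank at most $tn$. It acts as $tJ_r$ on flat vectors. So $G\one=rt\one$, and by~\eqref{eq:bireg} all eigenvalues of $G$ on $\one^\perp$ are below $qt$ for large $n$.

On $\one_q\otimes\R^N$ the matrix $\pi(M)$ acts as $(q-1)G$, and on $\one_q^\perp\otimes\R^N$ it acts as $qtI-G$. Thus it can be negative only on $\one_q^\perp\otimes\one_N$, which is the range of $P$, and there its eigenvalue is $(q-r)t$. This gives (R2). Finally, $\rank\pi(M)\le tn+(q-1)rn$, which is (R3).
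\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Take $q=5$, $t=\la/4$ and $r=\lceil3t/2\rceil$. Then
\[
  (\sqrt{r-1}+\sqrt{t-1})^2\le(5/2+\sqrt6)\,t<5t\qquad\text{and}\qquad\frac{r-t}{5r}\ge\frac1{15}.
\]
Now apply Lemmas~\ref{lem:tensor} and~\ref{lem:code}.
\end{proof}

The choice $(q,t,r)=(5,11,19)$ is also allowed, because $(\sqrt{18}+\sqrt{10})^2=28+\sqrt{720}<55$. It shows that $(44,5,87/95)$ is realizable, which gives the example in the introduction.

\subsection{Proof of Theorem~\ref{thm:lower} for $p\ge3$}

With three colors, the parameters allowed in Lemma~\ref{lem:tensor} are too restrictive. We use instead that the spectrum of a $2$-lift is the union of a signed spectrum and an unsigned one; see Bilu and Linial~\cite{BL06}. The signed part supplies the kernel, and the unsigned part is an expander. The signs come from the following noncommutative form of Golay's complementary sequences~\cite{G61}.

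\begin{lemma}\label{lem:golay}
For every sufficiently large integer $L$ there are integers $m=O(\log L)$ and $w\le L/(16\sqrt m)$, and a column $V$ of length $m$ over the group ring of a free group, such that
\begin{enumerate}[label=(\alph*)]
\item each entry of $V$ has at most $w$ nonzero coefficients, all equal to $\pm1$;
\item $V^*V=L$;
\item $\bigl\||V|^*|V|\bigr\|\le5L/4$.
\end{enumerate}
\end{lemma}

The proof needs two norm estimates.

\begin{theorem}[Corollary~1.4 of Kemp and Speicher~\cite{KS07}]\label{thm:ks}
If $x\in\R[\Gamma]$ is supported on words of length $k\ge1$ that contain no inverses of generators, then $\|x\|^2\le2^{20}e\,k\,\tau(x^*x)$. \qed
\end{theorem}

\begin{lemma}[Voiculescu~\cite{V86}]\label{lem:voi}
Let $z_1,\dots,z_s\in\R[\Gamma]$ be self-adjoint, involve disjoint sets of generators, and satisfy $\tau(z_a)=0$. Then $\|\sum_a z_a\|\le\max_a\|z_a\|+2(\sum_a\tau(z_a^2))^{1/2}$.
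\end{lemma}

\begin{proof}
We recall the argument. Let $E_a$ project onto the reduced words that begin with a generator from the $a$th set or its inverse. Then $z_a$ maps the remaining words to orthogonal vectors of squared length $\tau(z_a^2)$ in the range of $E_a$. Hence
\[
  \sum_az_a=\sum_aE_az_aE_a+Y+Y^*,\qquad\text{where }Y=\sum_aE_az_a(1-E_a).
\]
The $E_a$ have orthogonal ranges, so the first sum on the right has norm at most $\max_a\|z_a\|$, and $\|Y\|^2\le\sum_a\tau(z_a^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:golay}]
For two generators $g,h$, define $\varphi_0=\psi_0=1$ and
\[
  \varphi_{k+1}=g\varphi_k+h\psi_k,\qquad\psi_{k+1}=g\varphi_k-h\psi_k .
\]
By induction, $|\varphi_k|=|\psi_k|=(g+h)^k$ and $\varphi_k^*\varphi_k+\psi_k^*\psi_k=2^{k+1}$. Let $U_0=(1)$ and $U_k=(\varphi_{k-1},\psi_{k-1})^\intercal$ for $k\ge1$. Then $U_k^*U_k=2^k$ and $\tau(|U_k|^*|U_k|)=2^k$. Theorem~\ref{thm:ks} gives
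\begin{equation}\label{eq:uk}
  \bigl\||U_k|^*|U_k|\bigr\|\le2^{22}\max(1,k)\,2^k .
\end{equation}

Put $R=2^{29}\log_2L$, and let $w$ be the largest power of $2$ not exceeding $L/R$. Using $\lfloor L/w\rfloor$ copies of $w$ and the binary expansion of the remainder, write $L=2^{k_1}+\dots+2^{k_s}$ with every $2^{k_a}\le w$ and $s\le2R+\log_2L\le3R$. Let $V$ be obtained by stacking $U_{k_1},\dots,U_{k_s}$, each built from its own pair of generators. Then $m\le6R$ and $w\sqrt m\le L\sqrt{6/R}\le L/16$. Properties (a) and (b) are immediate.

For (c), let $y_a=|U_{k_a}|^*|U_{k_a}|$ and $z_a=y_a-2^{k_a}$. By~\eqref{eq:uk}, the spectrum of $y_a$ lies in $[0,L/128]$. So $\|z_a\|\le L/128$ and $\tau(z_a^2)\le\tau(y_a^2)\le2^{k_a}L/128$. Lemma~\ref{lem:voi} now gives
\[
  \bigl\||V|^*|V|\bigr\|\le L+\frac L{128}+\frac{2L}{\sqrt{128}}<\frac{5L}4. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
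Write $\la=2L-\delta$ with $\delta\in\{0,1\}$, and take $m$, $w$ and $V$ from Lemma~\ref{lem:golay}. By Lemma~\ref{lem:code}, it suffices to show that $(\la,3,1-\frac1{6m})$ is realizable.

Let $V_1,V_2,V_3$ be copies of $V$ on disjoint sets of generators, and let $W=\diag(V_1,V_2,V_3)$, a $3m\times3$ matrix. Define two matrices indexed by $[3]\times[m]$:
\[
  S=-W(J_3-I_3)W^*,\qquad T=|W|(J_3-I_3)|W|^* .
\]
They vanish on the three diagonal blocks. The $(i,i')$ block of $S$ is $-V_iV_{i'}^*$ for $i\ne i'$. Since $V_i$ and $V_{i'}$ share no generator, no two terms combine in its entries. So the nonzero coefficients of $S$ are $\pm1$, and $T=|S|$.

We add a third matrix to even out the degrees. Let $w_b\le w$ be the number of terms in the $b$th entry of $V$. Let $D=D^*$ vanish on the diagonal blocks, and for $i<i'$ let its entry at $((i,b),(i',b'))$ be a sum of $\lfloor(w^2-w_bw_{b'})/2\rfloor$ generators used nowhere else. Then $D$ acts as the adjacency operator of a forest of maximum degree at most $mw^2$, so $\|D\|\le2w\sqrt m\le L/8$. Now set
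\[
  M=\begin{pmatrix}
    \la I+\frac{T+S}2+D&\frac{T-S}2+D-\delta I\\[2pt]
    \frac{T-S}2+D-\delta I&\la I+\frac{T+S}2+D
  \end{pmatrix},
\]
and give both copies of the index $(i,b)$ the color $i$. This is a $(\la,3)$-pattern. On vectors of the form $(x,-x)$ and $(x,x)$, respectively, $\pi(M)$ acts as
\[
  M_-=2LI+\pi(S)\qquad\text{and}\qquad M_+=(\la-\delta)I+\pi(T+2D).
\]

Since $W^*W=LI_3$, the matrix $\pi(W)/\sqrt L$ has orthonormal columns. Hence $\pi(S)$ has eigenvalue $-2L$ with multiplicity $n$, and its other eigenvalues are $L$ and $0$. So $M_-\succeq0$ has nullity $n$. As $\pi(M)$ has order $6mn$, this gives (R3).

It remains to verify (R2) for $M_+$. From $J_3-I_3\succeq-I_3$ we get $\pi(T)\succeq-\pi(|W|)\pi(|W|)^\intercal$. By Theorem~\ref{thm:bc}(b) and Lemma~\ref{lem:golay}(c), on the complement of the flat vectors the eigenvalues of $M_+$ are at least
\[
  (2L-2)-\tfrac54L-\tfrac14L-o(1)>0 .
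\]
Between distinct colors, every coefficient sum of $T+2D$ is $w^2$ or $w^2-1$. So on flat vectors $M_+$ acts as
\[
  (\la-\delta)I-F+w^2(J_3-I_3)\otimes J_m,
\]
where $F$ is a symmetric $0/1$ matrix with row sums at most $2m$. For large $\la$ we have $2m\le\la-\delta$, and so $(\la-\delta)I-F\succeq0$. The last term has only one negative eigenvalue, namely $-mw^2$, and its eigenspace corresponds to the range of $P$. Therefore $\pi(M)+mw^2P\succeq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower} for $p\ge\la^{3/4}$}

A $2$-lift leaves half of the dimensions to the unsigned part, which contributes nothing to the kernel. To reach large ratios, we let many signed parts share one unsigned part by means of a Hadamard matrix. The signed parts come from mutually unbiased bases.

\begin{theorem}[Cameron and Seidel~\cite{CS73}; see also~\cite{CCKS97}]\label{thm:mub}
If $\ell\ge2$ is a power of $2$, then $\R^{\ell^2}$ has $\ell^2/2+1$ orthonormal bases such that vectors from different bases have inner product $\pm1/\ell$. \qed
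\end{theorem}

\begin{lemma}\label{lem:mub}
If $\la\ge32$ and $p\ge2$ are powers of $2$, then $\bigl(\la,\;p,\;5/\sqrt\la+16\sqrt\la/p\bigr)$ is realizable.
\end{lemma}

\begin{proof}
Let $\ell$ be the power of $2$ with $\ell^2\in\{8\la,16\la\}$, and set
\[
  r=\ell/4,\qquad s=2\la/\ell,\qquad t=s-1,\qquad q=\min(p,\ell^2/2).
\]
Then $s$ is a power of $2$ with $4\le s\le r$. Choose $r$ vectors from each of $q$ bases in Theorem~\ref{thm:mub}, and write their Gram matrix as $I+S/\ell$. Then $S$ is indexed by $[q]\times[r]$, the matrix $\ell I+S\succeq0$ has rank at most $\ell^2$, and $|S|=(J_q-I_q)\otimes J_r$.

Take distinct generators $g_{ija}$ for $i\in[q]$, $j\in[t]$ and $a\in[r]$. Let $\Phi_j$ be the diagonal matrix with entry $g_{ija}$ at $(i,a)$, and put
\[
  S_j=\Phi_j^*S\Phi_j,\qquad T=\sum_{j=1}^t\Phi_j^*|S|\Phi_j .
\]
Let $h_0=\one,h_1,\dots,h_t$ be the columns of a Hadamard matrix of order $s$. On the index set $[q]\times[r]\times[s]$, colored by the first coordinate, define
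\[
  M=\la I+\frac12\,T\otimes h_0h_0^\intercal+\frac12\sum_{j=1}^tS_j\otimes h_jh_j^\intercal .
\]
Its off-diagonal entries within a color vanish. For $i\ne i'$, its entry at $((i,a,u),(i',a',u'))$ is
\[
  \sum_{j=1}^t\frac{1+S_{(i,a),(i',a')}\,h_j(u)h_j(u')}2\;g_{ija}^{-1}g_{i'ja'} .
\]
So $M$ is a $(\la,q)$-pattern.

Recall that $\la=s\ell/2$. For $j\ge1$, on vectors $x\otimes h_j$ the matrix $\pi(M)$ acts as $\frac s2\pi(\ell I+S_j)$. This is positive semidefinite of rank at most $\ell^2n$, because $\pi(\Phi_j)$ is a permutation matrix. On vectors $x\otimes h_0$ it acts as $\frac s2\pi(\ell I+T)$. Let $X_i$ be the $t\times r$ matrix $(g_{ija})_{j,a}$, and let $Y=(X_1\ \cdots\ X_q)$. Then
\[
  T=Y^*Y-\diag(X_1^*X_1,\dots,X_q^*X_q).
\]
Since $(\sqrt{r-1}+\sqrt{t-1})^2<4r=\ell$, estimate~\eqref{eq:bireg} gives $\pi_0(\ell I+T)\succeq0$ for large $n$. On flat vectors $\pi(T)$ acts as $t(J_q-I_q)\otimes J_r$, whose only negative eigenspace corresponds to the range of $P$. This proves (R2). For (R3),
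\[
  \frac{\rank\pi(M)}{sqrn}\le\frac1s+\frac{\ell^2}{qr}\le\frac1s+\frac8\ell+\frac{4\ell}p\le\frac5{\sqrt\la}+\frac{16\sqrt\la}p .
\]

Finally, $q$ divides $p$. Taking $n$ divisible by $p/q$, split each color class into $p/q$ equal parts. Valid rows stay valid, because off-diagonal entries within a color vanish. The range of $P$ only grows, so (R2) persists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
The case where $p=\la$ is a power of $2$ follows from Lemmas~\ref{lem:mub} and~\ref{lem:code}. In general, let $q$ be the largest power of $2$ not exceeding $p$, and write $\la$ as a sum of distinct powers $2^b$. If $2^b\le32p^{2/3}$, use that $(2^b,q,2^b/q)$ is realizable by Lemma~\ref{lem:sum}. Otherwise use Lemma~\ref{lem:mub}. Adding these triples by Lemma~\ref{lem:sum}, we find that $(\la,q,\sigma)$ is realizable with
\[
  \sigma=\sum_{2^b\le32p^{2/3}}\frac{2^b}q+\sum_{32p^{2/3}<2^b\le\la}\left(\frac5{2^{b/2}}+\frac{16\cdot2^{b/2}}q\right)=O\left(p^{-1/3}+\frac{\sqrt\la}p\right).
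\]
As $\sqrt\la\le p^{2/3}$, this is $O(p^{-1/3})$, and Lemma~\ref{lem:code} finishes the proof.
\end{proof}

\section{Forbidden subgraphs for large $p$}\label{sec:forb}

Call a symmetric matrix \emph{$R$-positive} if all its principal submatrices of order at most $R$ are positive semidefinite. For $\la I-A_{G^\pm}$, this amounts to forbidding the finitely many signed graphs with at most $R$ vertices and largest eigenvalue above $\la$. By Theorem~\ref{thm:jp}, no such family characterizes the condition $\la I-A_{G^\pm}\succeq0$ when $\la\ge\la^*$. We show that it can still control the multiplicity of $\la$.

\begin{theorem}\label{thm:local}
There is an absolute constant $C$ such that for every integer $\la\ge2$ there exists $R$ with the following property. If $p\ge C\la^{13}$, then every $R$-positive $(\la,p)$-matrix $M$ has $\rank M\ge|M|/\thp$.
\end{theorem}

To pass to two-distance sets, we apply the framework of Jiang et al.\ to the finite family just described.

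\begin{theorem}[Consequence of Theorem~5.3 of Jiang et al.~\cite{JTYZZ23}]\label{thm:framework}
Fix $\al$, $\be$ and $R$. Let $m(N)$ be the largest nullity of an $R$-positive $(\la,p)$-matrix of order at most $N$. Then $\Nd\le d+m(\Nd)+O_{\al,\be,R}(1)$. \qed
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) assuming Theorem~\ref{thm:local}]
Theorem~\ref{thm:local} gives $m(N)\le(1-1/\thp)N$. Hence $\Nd\le\thp d+O_{\al,\be}(1)$ by Theorem~\ref{thm:framework}. The matching lower bound, up to $o(d)$, is \cite[Proposition~2.2]{JTYZZ23}.
\end{proof}

Theorem~\ref{thm:local} rests on a decomposition into large cliques and a sparse remainder. Such decompositions go back to Hoffman~\cite{H73}. They were developed by Kim, Koolen and Yang~\cite{KKY16} for graphs, and by Cao, Koolen, Liu and Yang~\cite{CKLY26} for signed graphs. We need a version that assumes only $R$-positivity and has polynomial bounds, so we give a full proof.

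\begin{lemma}\label{lem:structure}
For every integer $\la\ge2$ there exist $R$ and $\Delta=O(\la^{12})$ such that, for all $p$, every $R$-positive $(\la,p)$-matrix $M$ can be written as $M=B^\intercal B+Q$, where
\begin{enumerate}[label=(\alph*)]
\item $Q_{vv}\ge0$ for all $v$, and row $v$ of $Q$ vanishes if $Q_{vv}=0$;
\item every row of $Q$ has fewer than $2\Delta$ nonzero entries.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local} assuming Lemma~\ref{lem:structure}]
Choose $C$ so that $C\la^{13}\ge2\la\Delta$ for all $\la \ge 2$. Then $\thp\ge p/\la\ge2\Delta$ by Proposition~\ref{prop:hoffman}. Let $V_0$ be the set of indices $v$ with $Q_{vv}=0$, and let $V_1$ be its complement. By (a), the principal submatrix $M[V_0]$ is a principal submatrix of $B^\intercal B$, so it is positive semidefinite. Thus $\rank M[V_0]\ge|V_0|/\thp$ by~\eqref{eq:theta}.

By (b), we can greedily choose $U\subseteq V_1$ with $|U|\ge|V_1|/(2\Delta)$ such that $Q[U]$ is diagonal. Then $M[V_0\cup U]$ is the sum of a positive semidefinite matrix and a diagonal matrix that is zero on $V_0$ and positive on $U$. Its kernel vectors therefore vanish on $U$, and so it has the same nullity as $M[V_0]$. Consequently
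\[
  \rank M\ge\rank M[V_0]+|U|\ge\frac{|V_0|}{\thp}+\frac{|V_1|}{2\Delta}\ge\frac{|M|}{\thp}. \qedhere
\]
\end{proof}

The polynomial bound on $\Delta$ comes from the case $\gamma=1/11$ of \cite[Theorem~1.2]{JMTZ25}.

\begin{theorem}[Jin, Milojevi\'c, Tomon and Zhang~\cite{JMTZ25}]\label{thm:clique}
There is a constant $d_0$ such that every graph with average degree $\bar d\ge d_0$ and smallest eigenvalue at least $-\bar d^{\,1/11}$ contains a clique of size at least $\bar d^{\,7/11}$. \qed
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Take $d_0$ to be an integer, and set
\[
  s=100\la^5,\quad\eps=\frac{2\la^2}s=\frac1{50\la^3},\quad d_1=\max\bigl(d_0,(2\la)^{11}\bigr),\quad\Delta=2\la(d_1+\la),\quad R=\Delta+3\la s .
\]
Identify the indices of $M$, which we call vertices, with the standard basis vectors, and write $\ip xy=x^\intercal My$. Whenever we use $\ip xx\ge0$ or the Cauchy--Schwarz inequality below, the vectors involved are supported on at most $R$ vertices in total, so $R$-positivity justifies it.

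Let $G_+$ be the graph of the off-diagonal entries equal to $1$. A \emph{big clique} is a clique of $G_+$ with exactly $s$ vertices. For a big clique $K$, put $f_K=\frac1s\sum_{u\in K}u$, so that $\ip{f_K}{f_K}=1+(\la-1)/s\le1+\eps$. Suppose that $K$ has two disjoint subsets $K_0,K_1$ of size $m$ such that $\ip y{u_1}-\ip y{u_0}\ge\eta>0$ for all $u_0\in K_0$ and $u_1\in K_1$. The vector $x=\sum_{u\in K_1}u-\sum_{u\in K_0}u$ has $\ip xx=2m(\la-1)$ and $\ip yx\ge m\eta$. Hence
\begin{equation}\label{eq:split}
  m\eta^2\le2(\la-1)\ip yy .
\end{equation}

\medskip\noindent\textit{Step 1: For each big clique $K$ and each vertex $v$, there is $b_K(v)\in\{0,1\}$ such that $|\ip v{f_K}-b_K(v)|\le\eps$.}
For $v\in K$ take $b_K(v)=1$. For $v\notin K$, inequality~\eqref{eq:split} with $y=v$ and $\eta=1$ shows that $v$ has at most $2\la(\la-1)$ neighbors, or at most $2\la(\la-1)$ non-neighbors, in $K$ with respect to $G_+$. The vertices of $K$ have distinct colors, so at most one of them has $\ip vu=-1$. The claim follows because $2\la(\la-1)+1\le\eps s$.

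\medskip\noindent\textit{Step 2: For big cliques $K$ and $K'$, the number $\ip{f_K}{f_{K'}}$ is within $2\eps$ of $1$ if $b_K=b_{K'}$, and within $2\eps$ of $0$ otherwise.}
Apply~\eqref{eq:split} to $K'$ with $y=f_K$ and $\eta=1-2\eps$. It shows that $b_K$ is constant on all but at most $4\la\le\eps s$ vertices of $K'$. So $\ip{f_K}{f_{K'}}$ is within $2\eps$ of this constant value. If $b_K=b_{K'}$, the value is $1$. Conversely, if the value is $1$, then $x=f_K-f_{K'}$ has $\ip xx\le6\eps$. Then $|\ip vx|\le\sqrt{6\eps\la}<1-2\eps$ for every vertex $v$, which forces $b_K=b_{K'}$.

\medskip
Let $\mathcal K$ contain one big clique for each distinct function $b_K$. Let $B$ have rows $b_K$ for $K\in\mathcal K$, and put $Q=M-B^\intercal B$. This is an integer matrix.

\medskip\noindent\textit{Step 3: Property (a) holds.}
Suppose that $b_K(v)=1$ for $\la+1$ members $K$ of $\mathcal K$, and let $x$ be $v$ minus the sum of the corresponding $f_K$. Steps 1 and 2 give $\ip xx\le-1+2\eps(\la+1)(\la+2)<0$, which is impossible. So there are at most $\la$ such members, and $0\le Q_{vv}\le\la$. Put
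\[
  \bar v=v-\sum_{K\in\mathcal K}b_K(v)f_K .
\]
Let $u$ be any vertex and $K'$ any big clique. Exactly one $K\in\mathcal K$ has $b_K=b_{K'}$. So Steps 1 and 2 give the first two of the following estimates, and these imply the third:
\begin{equation}\label{eq:bar}
  |\ip{\bar v}u-Q_{uv}|\le\la\eps,\qquad|\ip{\bar v}{f_{K'}}|\le3\la\eps,\qquad|\ip{\bar v}{\bar v}-Q_{vv}|\le4\la^2\eps .
\end{equation}
If $Q_{vv}=0$, then $|Q_{uv}|\le\la\eps+\sqrt{4\la^3\eps}<1$, and so $Q_{uv}=0$.

\medskip\noindent\textit{Step 4: Property (b) holds.}
Otherwise, for some $v$ there is a set $U$ of $\Delta$ vertices $u$ for which the entries $Q_{uv}$ are nonzero and of one sign. By~\eqref{eq:bar}, the numbers $\ip{\bar v}u$ for $u\in U$ have that sign and absolute value at least $0.9$. The second estimate in~\eqref{eq:bar} then shows that $U$ contains no big clique.

Let $\bar d$ be the average degree of $G_+[U]$, and let $x=\sum_{u\in U}u$. Then
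\[
  (0.9\Delta)^2\le\ip{\bar v}x^2\le\ip{\bar v}{\bar v}\ip xx\le(\la+0.04)\,\Delta\,(\la+\bar d),
\]
and so $\bar d\ge\Delta/(2\la)-\la=d_1$. Write $M[U]=\la I+A_+-A_-$, where $A_+$ is the adjacency matrix of $G_+[U]$. The matrix $\la I-A_-$ is the direct sum of the restrictions of $M[U]\succeq0$ to the color classes, so it is positive semidefinite. Since $A_-$ has nonnegative entries, the Perron--Frobenius theorem gives $A_-\succeq-\la I$. Hence
\[
  A_+=M[U]-\la I+A_-\succeq-2\la I .
\]
As $2\la\le\bar d^{\,1/11}$, Theorem~\ref{thm:clique} finds a clique of size at least $(2\la)^7\ge s$ in $G_+[U]$. This is a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{thm:clique} is needed only for the exponent $13$. The Cauchy--Schwarz computation in Step~4 also shows that $G_+[U]$ has no independent set of size $2\la^2$. So one may instead take $\Delta$ to be the Ramsey number of the pair $(2\la^2,s)$, which proves Conjecture~\ref{conj} for all integers $\la\ge2$ and all sufficiently large $p$.
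\end{remark}

\section{Concluding remarks}\label{sec:remarks}

We have not determined the true growth rate of $\Nd$ where Conjecture~\ref{conj} fails, nor shown that $\Nd/d$ converges there. For integer $\la$, the general upper bound of~\cite{JTYZZ23} gives $\limsup\Nd/d\le\frac p2(1+1/\la)$ for $p\ge2$. So for fixed $p\ge5$, Theorem~\ref{thm:lower}(a) gives the correct order of $\nab-1$ as $\la\to\infty$ through multiples of $4$. For three or four colors a logarithmic gap remains.

\begin{problem}
For $p\in\{3,4\}$, decide whether $\nab\to1$ as $\la\to\infty$.
\end{problem}

Theorem~\ref{thm:main} shows that, for integer $\la$, the conjecture passes from false to true at values of $p$ that are polynomial in $\la$. It leaves the exponent between $3/2$ and $13$.

\begin{problem}
For integer $\la$, find the order of growth of the largest $p$ for which Conjecture~\ref{conj} fails.
\end{problem}

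Lastly, by Theorem~\ref{thm:jp} and the example after Lemma~\ref{lem:tensor}, the infimum of those $\la$ for which the conjecture fails for some $p$ lies in $[\la^*,44]$.

\begin{problem}
Determine this infimum. In particular, is it equal to $\la^*$?
\end{problem}

\end{document}
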